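\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof of the discontinuous percolation phase transition on the hierarchical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\parbox{13cm}{\textbf{Abstract.}
B\"aumler and Hutchcroft (2025) identified $\|x-y\|^{-2d}\log\log\|x-y\|$ as the borderline kernel for long-range percolation on the hierarchical lattice. The phase transition is continuous above this order, discontinuous at it, and absent below it, and at a discontinuous transition the density of the infinite cluster satisfies the Imbrie--Newman identity $\beta\theta^2=1$. We give a short, self-contained proof of all these results, including the sharp constant for the existence of a transition. The renormalization schemes of the original proof are replaced by one finite-size criterion, which we prove by following a Laplace transform of the size of a single cluster from each scale to the next. The matching bound comes from Jensen's inequality.}
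\end{center}

\section{Introduction}

In long-range percolation on $\Z$, two points $x$ and $y$ are joined with probability $1-e^{-J(x,y)}$, independently over pairs. Suppose that $J(x,y)\sim\beta|x-y|^{-2}$, and let $\theta$ be the probability that the origin lies in an infinite cluster. Newman and Schulman \cite{NS} showed that $\theta$ can be positive. Aizenman and Newman \cite{AN} showed that $\theta>0$ forces $\beta\theta^2\geq1$, so that $\theta$ jumps at the critical point. Imbrie and Newman \cite{IN} proved that percolation is possible for every $\beta>1$, and conjectured that $\beta\theta^2=1$ at criticality. Short proofs of these theorems were found by Duminil-Copin, Garban, and Tassion \cite{DGT}. For recent work on the corresponding jump in inverse-square Ising models, see \cite{Bha}.

\medskip

\noindent\textbf{The hierarchical model.}
On the hierarchical lattice the borderline kernel carries an additional iterated logarithm, as in Dyson's example of an Ising ferromagnet with discontinuous long-range order \cite{Dys}. Percolation on this lattice was studied by Koval, Meester, and Trapman \cite{KMT}, who treated power-law kernels, and by Dawson and Gorostiza \cite{DG}, who treated logarithmic corrections to the power $2d$. B\"aumler and Hutchcroft \cite{BH} then determined the nature of the transition for kernels above, at, and below the borderline, and proved the hierarchical version of the Imbrie--Newman conjecture.

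The purpose of this paper is to give a simpler proof of the theorems of \cite{BH}, under the same hypotheses. No result of \cite{BH} is used. Apart from elementary probability, the only input is L\'evy's zero-one law.

\subsection{Definition of the model}

Fix integers $d\geq1$ and $L\geq2$, and put $D=L^d$. The \textbf{hierarchical lattice} is the group $\HH=\bigoplus_{i\geq1}(\Z/L\Z)^d$, with distance $\|x-y\|=L^{\max\{i:x_i\neq y_i\}}$ between distinct points. Let $\Lambda_n$ be the subgroup of points whose coordinates after the $n$th vanish. Its cosets $\Lambda_n(x)=x+\Lambda_n$ are the \textbf{$n$-blocks}. Each has $D^n$ points, and each $(n+1)$-block consists of $D$ $n$-blocks at mutual distance $L^{n+1}$.

A \textbf{kernel} is a function $J:\{L,L^2,\ldots\}\to[0,\infty)$; thus all our kernels are isometry-invariant. Under $\p_J$, each edge $\{x,y\}$ is open with probability $1-\exp(-J(\|x-y\|))$, independently. Under the site-bond measure $\p_{q,J}$, each vertex is also independently open with probability $q$, and paths may use only open vertices. Let $K(x)$ be the cluster of $x$, and let $K_n(x)$ be its cluster in the configuration restricted to $\Lambda_n(x)$. Both are empty if $x$ is closed. We write
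\[
X_n(x)=D^{-n}|K_n(x)|,
\]
omit the argument $x$ when $x=0$, and set $\theta(J)=\p_J(|K|=\infty)$.

We describe a kernel through its rescaled weights and its tails,
\begin{equation}\label{eq:bt}
b_n=D^{2n+1}J(L^{n+1}),\qquad
t_n=\sum_{y\notin\Lambda_n}J(\|y\|)=D^{-n}\Bigl(1-\frac1D\Bigr)\sum_{i\geq0}D^{-i}b_{n+i}.
\end{equation}
The kernel is \textbf{integrable} if $t_0<\infty$, in which case $D^{-n}b_n\to0$. It is \textbf{regular} if $t_n$ is at most a constant times $\sum_{y\in\Lambda_{n+1}\setminus\Lambda_n}J(\|y\|)$ for all large $n$. Equivalently, $D^nt_n=O(b_n)$. We define
\[
\beta^+(J)=\limsup_{n\to\infty}\frac{(L^n)^{2d}J(L^n)}{L^d\log\log L^n}=\limsup_{n\to\infty}\frac{b_n}{\log n},
\]
and define $\beta^-(J)$ in the same way with $\liminf$. If $\beta^+(J)<\infty$ then $J$ is integrable.

Following \cite{BH}, a family of kernels $(\cJ_\lambda)_{\lambda\geq0}$ is \textbf{proper} if
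\begin{itemize}
\item $\cJ_\lambda$ is integrable and regular for each $\lambda>0$, and is non-decreasing in $\lambda$;
\item for each $\lambda^\star>0$, the suprema over all distances of $\cJ_\lambda/\cJ_{\lambda^\star}$ and of $\cJ_{\lambda^\star}/\cJ_\lambda$ are finite and continuous in $\lambda\in(0,\infty)$, where $0/0=1$;
\item $\sum_{y\neq0}\cJ_\lambda(\|y\|)<1$ for all small $\lambda$.
\end{itemize}
We abbreviate $\theta(\lambda)=\theta(\cJ_\lambda)$ and $\beta^\pm(\lambda)=\beta^\pm(\cJ_\lambda)$, and put $\lambda_c=\inf\{\lambda:\theta(\lambda)>0\}$. The third condition and comparison with a branching process give $\lambda_c>0$. The second condition implies that, for every $\lambda^\star>0$ and $\sigma\in(0,1)$,
\begin{equation}\label{eq:cont}
\sigma\cJ_{\lambda^\star}\leq\cJ_\lambda\leq\sigma^{-1}\cJ_{\lambda^\star}\qquad\text{for all $\lambda$ sufficiently close to $\lambda^\star$.}
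\end{equation}

\subsection{Statement of main theorems}

The four theorems below are Theorems 1.1, 1.2, 1.3, and 1.5 of \cite{BH}.

\medskip

\noindent\textbf{The nature of the phase transition.}
The three hypotheses in the first theorem say that the kernels are of larger, smaller, or the same order as $\|x-y\|^{-2d}\log\log\|x-y\|$.

\begin{theorem}\label{thm:tri}
Let $(\cJ_\lambda)$ be a proper family of kernels.
\begin{enumerate}
\item If $\beta^-(\lambda)=\infty$ for all $\lambda>0$ and $\lambda_c<\infty$, then $\theta(\lambda_c)=0$.
\item If $\beta^+(\lambda)=0$ for all $\lambda>0$, then $\lambda_c=\infty$.
\item If $0<\beta^-(\lambda)\leq\beta^+(\lambda)<\infty$ for all $\lambda>0$ and $\lambda_c<\infty$, then $\theta(\lambda_c)>0$.
\end{enumerate}
\end{theorem}

\noindent\textbf{The size of the jump.}
The second theorem is the hierarchical Imbrie--Newman identity.

\begin{theorem}\label{thm:IN}
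Let $(\cJ_\lambda)$ be a proper family of kernels with $\lambda_c<\infty$. If $\beta^-(\lambda_c)$ and $\beta^+(\lambda_c)$ have a common finite value $\beta$, then $\beta\,\theta(\lambda_c)^2=1$.
\end{theorem}

\noindent\textbf{The sharp constant for percolation.}
The last two theorems locate the threshold at which an infinite cluster becomes possible. Absence of percolation below the threshold goes back to \cite{DG}.

\begin{theorem}\label{thm:exist}
For every $a>1$ there is a kernel $J$ with $\beta^-(J)=\beta^+(J)=a$ and $\theta(J)>0$. Every kernel with $\beta^+(J)\leq1$ has $\theta(J)=0$.
\end{theorem}

\begin{theorem}\label{thm:mixed}
For every $a>1$ there are $q\in(0,1)$ and $N_0,N_1\in\N$ such that the kernel
\[
J(u)=\begin{cases}aL^du^{-2d}\log\log u&\text{if }u\geq N_1,\\ N_0&\text{if }u<N_1\end{cases}
\]
satisfies $\p_{q,J}(|K|=\infty)>0$.
\end{theorem}

\noindent\textbf{The idea of the proof.}
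A cluster that fills a fraction $X$ of an $n$-block sends roughly $b_nX$ edges out of the block, and each of them leads to infinity with probability roughly $\theta$. Its chance of remaining finite should therefore be about $\exp(-\theta b_nX)$. When $X=\theta$ and $b_n=\beta\log n$ this equals $n^{-\beta\theta^2}$, which is summable exactly when $\beta\theta^2>1$.

We work with this exponential directly. For one direction, we show that it is nearly a supermartingale once $\theta$ is replaced by a slightly smaller constant. This yields a finite-size criterion for percolation (Proposition~\ref{prop:crit}). For the other direction, Jensen's inequality shows that it is essentially a lower bound for the probability that the cluster stops growing soon after scale $n$ (Lemma~\ref{lem:stop}).

\medskip

\noindent\textbf{Relation to earlier proofs.}
The argument in \cite{BH} follows the \emph{largest} cluster of each block. When $D=2$, the large clusters in the two halves of a block fail to join with probability about $n^{-\beta\theta^2/2}$, which is not summable near the threshold. To reach the sharp constant, \cite[Section 5]{BH} therefore classifies blocks as good, mediocre, or bad, keeps track of defects across scales, and estimates the weights of cuts in a block with a sub-block removed. That paper also uses a separate renormalization for large $a$, a construction of a giant cluster in each large block from random graph theory, and two coarse-graining arguments. None of these steps is needed here. The Laplace transform accounts for a missed connection and its later repair automatically, and our criterion asks only for many moderately large clusters rather than a giant one.

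Several ideas are borrowed. Showing that percolation survives a small decrease of the kernel is the strategy used for continuity in \cite{Ber,KMT,BH}. Lemma~\ref{lem:levy} is a version of the first two steps in the proof of the large-component theorem of \cite{KMT}, which also begin the proof of \cite[Lemma 3.1]{BH}. Allowing a summable loss of density over the scales is familiar from \cite{NS,DGT,BH}. The Laplace transform of the cluster size is, up to taking a complement, the magnetization of \cite{AB}, and scale-by-scale recursions for moments of $|K_n|$ are central to \cite{Hut}. Finally, Section~\ref{sec:disc} rests on the insight of \cite{AN} that a long edge matters only if both its endpoints lie in large clusters. What we add is the recursion of Lemma~\ref{lem:step} with the criterion it implies, and the short form of the argument in Section~\ref{sec:disc}.

\medskip

\noindent\textbf{Organization.}
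Section~\ref{sec:exist} proves the finite-size criterion and Theorem~\ref{thm:mixed}. Section~\ref{sec:cont} applies the criterion at the critical point and proves part 1 of Theorem~\ref{thm:tri}. Section~\ref{sec:disc} proves parts 2 and 3 and completes the proof of Theorem~\ref{thm:exist}. Theorem~\ref{thm:IN} is deduced in Section~\ref{sec:IN}.

\section{Existence of a phase transition for $a>1$}\label{sec:exist}

All our lower bounds on percolation come from the following criterion.

\begin{proposition}[Finite-size criterion]\label{prop:crit}
For all $0<\alpha<\rho\leq1$ there is a constant $R=R(\alpha,\rho,D)\in(1,\infty)$ with the following property. Let $J$ be an integrable kernel, let $q\in(0,1]$ and $N\geq0$, and let $(c_n)_{n\geq N}$ be a non-decreasing sequence with $0<c_n\leq b_n$. Put
\[
H_N=D^{-N}\bigl|\{x\in\Lambda_N:c_NX_N(x)\geq R\}\bigr|.
\]
If
\begin{equation}\label{eq:hyp}
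\sum_{n\geq N}e^{-\alpha^2c_n}\leq\frac1R\qquad\text{and}\qquad\E_{q,J}|H_N-\rho|\leq\frac1R,
\end{equation}
then $\p_{q,J}(|K|=\infty)\geq\alpha$.
\end{proposition}

We give its first application before proving it.

\begin{proof}[Proof of Theorem~\ref{thm:mixed} given Proposition~\ref{prop:crit}]
Choose $\alpha\in(0,1)$ with $a\alpha^2>1$, and take $\rho=1$ and $c_n=a\log\log L^{n+1}$. The sequence $c_n$ increases to infinity and $\sum_ne^{-\alpha^2c_n}<\infty$. We can therefore fix $N$ such that $c_N\geq R$ and the first condition in \eqref{eq:hyp} holds. Set $N_1=L^{N+1}$, so that $b_n=c_n$ for $n\geq N$. Now choose $q<1$ and $N_0$ so large that, with probability at least $1-1/R$, all vertices and edges in $\Lambda_N$ are open. On this event $H_N=1$, so the second condition holds too.
\end{proof}

We turn to the proof of the proposition. Set
\[
\eta=\frac{\rho-\alpha}{4},\qquad r=\frac{D}{\alpha\eta},\qquad\delta=\Bigl(\frac{\eta^2e^{-r}}{8}\Bigr)^{D},
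\]
and choose $R\geq r$ so large that $e^{-\alpha R}+2/R\leq\delta$. Define the sets $A_N\supseteq A_{N+1}\supseteq\cdots$ of \textbf{surviving} vertices by
\[
A_N=\{x\in\HH:c_NX_N(x)\geq R\},\qquad A_{n+1}=\{x\in A_n:c_{n+1}X_{n+1}(x)\geq r\}.
\]
Every $x\in A_n$ satisfies $c_nX_n(x)\geq r$. The intersection of $A_n$ with an $n$-block is determined by the configuration in that block, by a translation-invariant rule. Hence the densities of $A_n$ in distinct $n$-blocks are independent copies of $Y_n=D^{-n}|A_n\cap\Lambda_n|$. We follow three numbers,
\[
m_n=\E Y_n=\p(0\in A_n),\qquad v_n=\operatorname{Var}(Y_n),\qquad\phi_n=\E\bigl[e^{-\alpha c_nX_n}\one_{\{0\in A_n\}}\bigr],
\]
and write $\ell_n=m_n-m_{n+1}\geq0$ for the density lost in one step.

\begin{lemma}\label{lem:step}
For every $n\geq N$,
\begin{equation}\label{eq:var}
v_{n+1}\leq\tfrac12v_n+2\ell_n.
\end{equation}
If moreover $m_n\geq\alpha+2\eta$, then
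\begin{equation}\label{eq:phi}
\phi_{n+1}+e^{-r}\ell_n\leq\phi_n+e^{-\alpha^2c_n}+\eta^{-2}v_n\phi_n^{1/D}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:crit} given Lemma~\ref{lem:step}]
Consider the sum of three non-negative terms
\[
F_n=\phi_n+\tfrac14e^{-r}v_n+\tfrac12e^{-r}(m_N-m_n).
\]
Since $Y_N=H_N$, the hypothesis \eqref{eq:hyp} gives $m_N\geq\rho-1/R\geq\alpha+3\eta$ and $v_N\leq\E(H_N-\rho)^2\leq1/R$. Also $\phi_N\leq e^{-\alpha R}$, so
\begin{equation}\label{eq:start}
F_N+\sum_{n\geq N}e^{-\alpha^2c_n}\leq e^{-\alpha R}+\frac2R\leq\delta.
\end{equation}
Suppose that $F_n\leq\delta$. Then $m_N-m_n\leq2e^r\delta\leq\eta$, so $m_n\geq\alpha+2\eta$. Furthermore $\eta^{-2}\phi_n^{1/D}\leq\frac18e^{-r}$ by the choice of $\delta$. Lemma~\ref{lem:step} now gives
\[
F_{n+1}-F_n\leq\Bigl(e^{-\alpha^2c_n}+\tfrac18e^{-r}v_n-e^{-r}\ell_n\Bigr)+\tfrac14e^{-r}\Bigl(2\ell_n-\tfrac12v_n\Bigr)+\tfrac12e^{-r}\ell_n=e^{-\alpha^2c_n}.
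\]
By \eqref{eq:start} and induction, $F_n\leq\delta$ for all $n\geq N$, and hence $m_n\geq\alpha$ for all $n\geq N$. So with probability at least $\alpha$ the origin belongs to every $A_n$. On this event $|K|\geq rD^n/c_n\geq rD^n/b_n$ for all $n\geq N$, and the right-hand side tends to infinity because $J$ is integrable.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
The density $\bar Y$ of $A_n$ in $\Lambda_{n+1}$ is an average of $D$ independent copies of $Y_n$, and $0\leq Y_{n+1}\leq\bar Y$. This proves \eqref{eq:var}, since
\[
v_{n+1}\leq\E\bar Y^2-m_{n+1}^2=\frac{v_n}{D}+m_n^2-m_{n+1}^2\leq\tfrac12v_n+2\ell_n.
\]

For \eqref{eq:phi}, write $c=c_n$, and let $\cF$ be the $\sigma$-algebra generated by the configurations inside all $n$-blocks. Let $G\in\cF$ be the event that $A_n$ has density at least $\alpha+\eta$ in $\Lambda_{n+1}\setminus\Lambda_n$. It is independent of the configuration in $\Lambda_n$, and $\p(G^c)\leq\eta^{-2}v_n$ by Chebyshev's inequality. The main step is to show that
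\begin{equation}\label{eq:super}
\E\bigl[e^{-\alpha cX_{n+1}}\bigm|\cF\bigr]\leq\max\bigl\{e^{-\alpha cX_n},\,e^{-\alpha^2c}\bigr\}\qquad\text{on }G.
\end{equation}

Condition on $\cF$, and let $\cC$ be the collection of distinct clusters $K_n(x)$ with $x\in A_n\cap(\Lambda_{n+1}\setminus\Lambda_n)$. For $C\in\cC$, let $\xi_C$ be the indicator that an open edge joins $K_n$ to $C$, and put $s_C=\alpha c|C|D^{-n-1}$. The variables $\xi_C$ are conditionally independent, and
\begin{equation}\label{eq:growth}
\alpha cX_{n+1}\geq\frac{\alpha cX_n}{D}+\sum_{C\in\cC}s_C\xi_C.
\end{equation}
Let $\tau=\min\{X_n/\alpha,1\}$. Since $b_n\geq c$,
\[
\p(\xi_C=0\mid\cF)=\exp\bigl(-b_nX_n|C|D^{-n-1}\bigr)\leq e^{-\tau s_C}.
\]
Each $C\in\cC$ contains a surviving vertex, so $s_C\geq\alpha r/D=1/\eta$ and hence $2\leq e^{\eta s_C}$. Writing $s=s_C$ and using the concavity of $z\mapsto z^\tau$ in the second inequality, we obtain
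\begin{align*}
\E\bigl[e^{-s\xi_C}\bigm|\cF\bigr]
&\leq e^{-s}\cdot1^\tau+(1-e^{-s})(e^{-s})^\tau\\
&\leq\bigl(e^{-s}+(1-e^{-s})e^{-s}\bigr)^\tau\leq(2e^{-s})^\tau\leq e^{-(1-\eta)\tau s}.
\end{align*}
On $G$, the clusters in $\cC$ contain at least $(\alpha+\eta)(D-1)D^n$ vertices. We have $(1-\eta)(\alpha+\eta)\geq\alpha$ because $\alpha+\eta\leq1$, and therefore $(1-\eta)\sum_Cs_C\geq\alpha^2c(1-1/D)$. Combining these bounds with \eqref{eq:growth} and $X_n\geq\alpha\tau$, we find that on $G$,
\[
\E\bigl[e^{-\alpha cX_{n+1}}\bigm|\cF\bigr]\leq\exp\Bigl(-\frac{\alpha^2c\tau}{D}-\alpha^2c\tau\Bigl(1-\frac1D\Bigr)\Bigr)=e^{-\alpha^2c\tau}.
\]
This is \eqref{eq:super}.

On $G^c$ we use only $X_{n+1}\geq X_n/D$. The event $\{0\in A_n\}$ belongs to $\cF$, so \eqref{eq:super}, the independence of $G$ from the configuration in $\Lambda_n$, and Jensen's inequality give
\begin{align*}
\E\bigl[e^{-\alpha cX_{n+1}}\one_{\{0\in A_n\}}\bigr]
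&\leq\phi_n+e^{-\alpha^2c}+\p(G^c)\,\E\Bigl[\bigl(e^{-\alpha cX_n}\one_{\{0\in A_n\}}\bigr)^{1/D}\Bigr]\\
&\leq\phi_n+e^{-\alpha^2c}+\eta^{-2}v_n\phi_n^{1/D}.
\end{align*}
Finally, recall that $c\leq c_{n+1}$. The event $\{0\in A_{n+1}\}$ thus contributes at least $\phi_{n+1}$ to the left-hand side. The event $\{0\in A_n\setminus A_{n+1}\}$ has probability $\ell_n$ and on it $\alpha cX_{n+1}<r$, so it contributes at least $e^{-r}\ell_n$. This proves \eqref{eq:phi}.
\end{proof}

\section{The continuous regime}\label{sec:cont}

From now on $q=1$. In this section we show that a kernel with $\beta^-\theta^2>1$ satisfies the finite-size criterion with room to spare, and so cannot be critical. Let
\[
W_n=D^{-n}\bigl|\{x\in\Lambda_n:|K(x)|=\infty\}\bigr|.
\]

\begin{lemma}\label{lem:levy}
Let $J$ be an integrable kernel.
\begin{enumerate}
\item $W_n\to\theta(J)$ in $L^1$.
\item If $J$ is regular, then almost surely $b_nX_n\to\infty$ on $\{|K|=\infty\}$ and $b_nX_n\to0$ on $\{|K|<\infty\}$.
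\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_k(x)$ be the conditional probability that $K(x)$ is infinite, given the configuration in $\Lambda_k(x)$. These $\sigma$-algebras increase with $k$ and together generate the whole configuration. By L\'evy's zero-one law, $f_k(0)\to\one_{\{|K|=\infty\}}$ almost surely and in $L^1$.

For $n\geq k$, the average of $f_k$ over $\Lambda_n$ is an average of $D^{n-k}$ i.i.d.\ bounded variables of mean $\theta(J)$. By translation invariance, its $L^1$ distance from $W_n$ is at most $\E|f_k(0)-\one_{\{|K|=\infty\}}|$. Letting $n\to\infty$ and then $k\to\infty$ proves part 1.

If no open edge joins $K_n$ to $\HH\setminus\Lambda_n$, then $K$ is finite. Hence $1-f_n(0)\geq e^{-t_n|K_n|}$, and it follows that $t_n|K_n|\to\infty$ almost surely on $\{|K|=\infty\}$. Regularity gives $t_n|K_n|=O(b_nX_n)$, which proves the first half of part 2. On $\{|K|<\infty\}$ we have $b_nX_n\leq|K|D^{-n}b_n\to0$.
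\end{proof}

\begin{proposition}\label{prop:open}
Let $J$ be an integrable, regular kernel with $\theta(J)>0$ and $\beta^-(J)\theta(J)^2>1$, where $\beta^-(J)=\infty$ is allowed. Then $\theta(\sigma J)>0$ for some $\sigma\in(0,1)$.
\end{proposition}

\begin{proof}
Put $\rho=\theta(J)$. Choose $\alpha\in(0,\rho)$ and $\kappa\in(0,1)$ with $\kappa\alpha^2\beta^-(J)>1$, and let $R=R(\alpha,\rho,D)$. The sequence
\[
c_n=\kappa\inf_{j\geq n}b_j
\]
is non-decreasing and satisfies $\liminf_nc_n/\log n\geq\kappa\beta^-(J)$, so $\sum_ne^{-\alpha^2c_n}<\infty$. Since $b_n\to\infty$, each of these infima is attained, and therefore $c_N=\kappa b_N$ for infinitely many $N$. As $N\to\infty$ through these values, translation invariance and Lemma~\ref{lem:levy} give
\[
\E_J|H_N-\rho|\leq\E_J\bigl|\one_{\{\kappa b_NX_N\geq R\}}-\one_{\{|K|=\infty\}}\bigr|+\E_J|W_N-\rho|\longrightarrow0.
\]
Fix $N$ such that $c_N>0$ and both inequalities in \eqref{eq:hyp} are strict. With $c_N$ held fixed, $H_N$ is a function of finitely many edges. Hence \eqref{eq:hyp} remains true under $\p_{\sigma J}$ for some $\sigma\in(\kappa,1)$. The rescaled weights of $\sigma J$ are $\sigma b_n\geq c_n$, so Proposition~\ref{prop:crit} gives $\theta(\sigma J)\geq\alpha$.
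\end{proof}

\begin{corollary}\label{cor:upper}
For a proper family with $\lambda_c<\infty$, either $\theta(\lambda_c)=0$ or $\beta^-(\lambda_c)\theta(\lambda_c)^2\leq1$.
\end{corollary}

\begin{proof}
Otherwise $\theta(\sigma\cJ_{\lambda_c})>0$ for some $\sigma<1$, by Proposition~\ref{prop:open}. Since $\lambda_c>0$, \eqref{eq:cont} provides $\lambda<\lambda_c$ with $\cJ_\lambda\geq\sigma\cJ_{\lambda_c}$. Then $\theta(\lambda)>0$, contradicting the definition of $\lambda_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}, part 1]
Apply Corollary~\ref{cor:upper} with $\beta^-(\lambda_c)=\infty$.
\end{proof}

\section{The discontinuous regime}\label{sec:disc}

We now prove the hierarchical form of the Aizenman--Newman inequality, which is \cite[Proposition 4.1]{BH}.

\begin{proposition}\label{prop:gap}
If $\beta^+(J)<\infty$ and $\theta(J)>0$, then $\beta^+(J)\theta(J)^2\geq1$.
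\end{proposition}

Let $T=\inf\{n:K\subseteq\Lambda_n\}$ be the scale at which the cluster of the origin stops growing. The probabilities $\theta_n=\p_J(T>n)$ decrease to $\theta=\theta(J)$. We will show that if the inequality fails, then $T$ lies near $n$ too often for its law to have finite mass.

\begin{lemma}\label{lem:stop}
For every integrable kernel and all $n,k\geq0$,
\[
\p_J(T\leq n+k\mid K_n)\geq\exp\bigl(-|K_n|(\theta_{n+k}t_n+t_{n+k})\bigr).
\]
\end{lemma}

\begin{proof}
Fix a possible value $U$ of $K_n$. Let $S$ be the set of $y\notin\Lambda_n$ whose cluster, in the configuration restricted to $\HH\setminus U$, is not contained in $\Lambda_{n+k}$. The event $\{K_n=U\}$ depends only on the edges in $\Lambda_n$ that touch $U$, and $S$ depends only on the edges that do not touch $U$. These two sets of edges are disjoint from each other and from the set of edges between $U$ and $\HH\setminus\Lambda_n$.

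Suppose that $K_n=U$ and that an open path leads from $0$ to a point outside $\Lambda_{n+k}$. After its last visit to $U$, the path steps to a vertex outside $\Lambda_n$, and this vertex belongs to $S$. So $T\leq n+k$ whenever all edges between $U$ and $S$ are closed. Since $\|x-y\|=\|y\|$ for $x\in\Lambda_n$ and $y\notin\Lambda_n$, independence and Jensen's inequality give
\[
\p_J(T\leq n+k\mid K_n=U)\geq\E_J\exp\Bigl(-|U|\sum_{y\in S}J(\|y\|)\Bigr)\geq\exp\Bigl(-|U|\sum_{y\notin\Lambda_n}J(\|y\|)\,\p_J(y\in S)\Bigr).
\]
For $y\in\Lambda_{n+k}$ we have $\p_J(y\in S)\leq\p_J(K(y)\not\subseteq\Lambda_{n+k})=\theta_{n+k}$. For all other $y$, bound the probability by $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Write $\beta=\beta^+(J)$ and suppose that $\beta\theta^2<1$. Choose $\theta'>\theta$ and $\gamma$ with $\beta\theta\theta'<\gamma<1$. From \eqref{eq:bt} and $\log(n+i)\leq\log n+i$ we get
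\[
\limsup_{n\to\infty}\frac{D^nt_n}{\log n}\leq\beta.
\]
Let $k=k(n)=\lceil\log n\rceil$. Then $D^{-k}\log n\to0$, so both $D^{n-k}t_n$ and $D^nt_{n+k}$ tend to zero.

Consider the event $E_n=\{K_n\not\subseteq\Lambda_{n-k},\ X_n\leq\theta'\}$, which is determined by $K_n$. If $K$ is infinite and $E_n$ fails, then either an open edge joins $\Lambda_{n-k}$ to $\HH\setminus\Lambda_n$, or $W_n>\theta'$. By part 1 of Lemma~\ref{lem:levy}, for all large $n$,
\[
\p_J(E_n)\geq\theta-D^{n-k}t_n-\p_J(W_n>\theta')\geq\theta/2.
\]
On $E_n$ we have $T>n-k$ and $|K_n|\leq\theta'D^n$. Lemma~\ref{lem:stop} therefore shows that, for all large $n$,
\[
\p_J(n-k<T\leq n+k)\geq\frac\theta2\exp\bigl(-\theta'D^n(\theta_{n+k}t_n+t_{n+k})\bigr)\geq\frac\theta2\,n^{-\gamma}.
\]
Sum this over $M\leq n<2M$. Each value of $T$ is counted at most $2\lceil\log(2M)\rceil$ times, so
\[
2\lceil\log(2M)\rceil\geq\frac\theta2\,M(2M)^{-\gamma}.
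\]
This is false for large $M$, since $\gamma<1$.
\end{proof}

\begin{corollary}\label{cor:lower}
For a proper family with $\lambda_c<\infty$ and $\beta^+(\lambda_c)<\infty$, we have $\beta^+(\lambda_c)\theta(\lambda_c)^2\geq1$.
\end{corollary}

\begin{proof}
By \eqref{eq:cont}, $\beta^+(\lambda)\to\beta^+(\lambda_c)$ as $\lambda\downarrow\lambda_c$. Also by \eqref{eq:cont}, the tail $t_n$ and the law of $K_n$ depend continuously on $\lambda>0$, and hence so does $\theta_n=1-\E e^{-t_n|K_n|}$. Thus $\theta(\lambda)=\inf_n\theta_n$ is upper semicontinuous. Being non-decreasing, it is right-continuous. Proposition~\ref{prop:gap} gives $\beta^+(\lambda)\theta(\lambda)^2\geq1$ for $\lambda$ slightly larger than $\lambda_c$, and we let $\lambda\downarrow\lambda_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}, parts 2 and 3]
If $\beta^+(\lambda)=0$ for all $\lambda>0$, then Proposition~\ref{prop:gap} forces $\theta(\lambda)=0$ for all $\lambda>0$. This is part 2. Part 3 follows from Corollary~\ref{cor:lower}.
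\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
For the first assertion, take the kernel of Theorem~\ref{thm:mixed} and note that opening all vertices can only enlarge $K$. For the second, the origin is isolated with probability $e^{-t_0}>0$, so $\theta(J)<1$. Hence $\beta^+(J)\theta(J)^2<1$, and Proposition~\ref{prop:gap} gives $\theta(J)=0$.
\end{proof}

\section{Proof of the hierarchical Imbrie--Newman identity}\label{sec:IN}

The identity is the combination of the two bounds at the critical point.

\begin{proof}[Proof of Theorem~\ref{thm:IN}]
Corollary~\ref{cor:lower} gives $\beta\,\theta(\lambda_c)^2\geq1$. In particular $\theta(\lambda_c)>0$, so Corollary~\ref{cor:upper} gives $\beta\,\theta(\lambda_c)^2\leq1$.
\end{proof}

\end{document}
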